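\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{Asymptotic expansions for conformal scalar curvature equations without flatness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive singular solutions of $-\Delta u=K(x)u^{\frac{n+2}{n-2}}$ in $B_1\setminus\{0\}$. We prove that, in every dimension, they are asymptotic to Fowler solutions when $K$ is subharmonic, with no flatness assumption, and we expand them as far as the Taylor expansion of $K$ allows. The same holds under a first-order condition weaker than that of Taliaferro and Zhang. In dimension six it holds whenever $\Delta K(0)+10K(0)^2\liminf_{x\to0}u>0$, and this threshold is sharp. For $n\ge7$ the sign of $\Delta K$ is decisive: every $K\in C^3$ with $\nabla K(0)=0$ and $\Delta K(0)<0$ admits a singular solution which is not asymptotic to a Fowler solution. We also construct arbitrarily large singular solutions with $K\in C^\infty$ for all $n\ge6$.

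\medskip
\noindent{\it Keywords}: Isolated singularities, Fowler solutions, asymptotic expansions, bubble towers

\noindent{\it MSC (2020)}: 35J61; 35C20; 35B44
\end{abstract}

\section{Introduction}

This paper concerns the behavior near the origin of $C^2$ solutions of
\begin{equation}\label{eq}
-\Delta u=K(x)u^{\frac{n+2}{n-2}},\quad u>0\qquad\text{in }B_1\setminus\{0\},
\end{equation}
where $n\ge3$ and $K\in C^1(B_1)$ is positive. Up to a constant factor, $K$ is the scalar curvature of the metric $u^{4/(n-2)}\delta_{ij}$. We call $u$ \emph{singular} if it is unbounded near $0$; otherwise the singularity is removable. Throughout,
$$m=\frac{n-2}{2},\qquad p=\frac{n+2}{n-2}.$$

For constant $K$, Caffarelli, Gidas and Spruck \cite{CGS} proved that each singular solution is asymptotic to a \emph{Fowler solution} $u_0(x)=|x|^{-m}\xi(-\ln|x|)$, where $\xi$ is a positive periodic (possibly constant) solution of
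\begin{equation}\label{ode}
-\xi''+m^2\xi=K(0)\xi^p.
\end{equation}
The next term was found by Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS}, and all further terms by Han, Li and Li \cite{HLL}.

For variable $K$, the problem was studied with moving planes and spheres by Chen and Lin \cite{CL97,CL99,Lin}, Zhang \cite{Z}, and Taliaferro and Zhang \cite{TZ}. Near a critical point, these works assume flatness of $K$ or a two-sided power bound on $|\nabla K|$. In particular, \cite{TZ} uses the following condition.

\medskip
\noindent{\bf Hypothesis H.} $K\in C^{[m]}$ and, if $n$ is odd, $|\nabla^{[m]}K(x)-\nabla^{[m]}K(y)|=o(|x-y|^{1/2})$ as $|x-y|\to0$. If $n\ge6$, then also $|\nabla^jK(x)|\le c(|x|)|\nabla K(x)|^{\frac{m-j}{m-1}}$ for $2\le j\le[m]$, where $c(r)\to0$ as $r\to0$.
\medskip

Building on these results, Du and Yang \cite[Theorem 1.1]{DY} proved that $u=u_0(1+O(|x|\ln\frac1{|x|}))$ if $n\le4$ or $\nabla K(0)\ne0$. When $n\ge5$ and $\nabla K(0)=0$, they expanded $u/u_0$ up to order $|x|^m$, assuming Hypothesis H or $|\nabla K|\asymp|x|^{m-1}$.

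In the opposite direction, the bound $u\le C|x|^{-m}$ can fail for Lipschitz $K$ when $n\ge5$ (Leung \cite{Le}). It can fail for $K\in C^1$ when $n\ge6$ (Taliaferro \cite{T}) and when $n=5$ (Du, Yang and Yang \cite{DYY}). Chen and Lin \cite{CL99} found radial solutions violating the lower bound $u\ge c|x|^{-m}$ for radial $K$ of the type $1-|x|^l$ with $l<m$. For the Yamabe equation on a curved background, the dimensions in which Fowler asymptotics always hold were recently determined by Han, Jiang, Wang, Xiong and Zhang \cite{H1,H2}.

We show that flatness can be replaced by a sign condition on $\Delta K$. The same proof covers the following condition, which involves only first derivatives.

\medskip
\noindent{\bf Hypothesis G.} $\displaystyle\frac{|\nabla K(x)-\nabla K(y)|}{|\nabla K(x)|+|x-y|^{m-1}}\to0$ as $x,y\to0$, $x\ne y$.
\medskip

This holds if $n\le4$, if $\nabla K(0)\ne0$, or if Hypothesis H holds. For $n\ge6$ only the case $j=2$ of H is needed. Indeed, let $S$ be the maximum of $|\nabla K-\nabla K(x)|$ on the segment $[x,y]$. Then Young's inequality gives
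$$S\le o(1)|x-y|\,(|\nabla K(x)|+S)^{\frac{m-2}{m-1}}\le o(1)\big(|x-y|^{m-1}+|\nabla K(x)|+S\big).$$

Let $1=\rho_1\le\rho_2\le\cdots$ be the Floquet exponents of $\xi$ (see Section \ref{s2}). The \emph{index set} $\I$ consists of all nonempty finite sums of them, with repetition allowed. It contains the positive integers. Given $\beta\ge1$, put $d(\mu)=0$ for $\mu\notin\I$, and for $\mu\in\I$ put
$$d(\mu)=[\mu]-1\quad\text{if }\nabla K(0)=0\text{ and }\beta>1,\qquad d(\mu)=2[\mu]-1\quad\text{otherwise}.$$

\begin{theorem}\label{main}
Let $K\in C^1(B_1)$ be positive and let $u$ be a singular solution of \eqref{eq}. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $K$ is subharmonic near the origin;
\item[\rm(b)] $K$ satisfies Hypothesis G;
\item[\rm(c)] $n=6$, $K\in C^2$, and $\Delta K(0)+10K(0)^2\liminf_{x\to0}u(x)>0$.
\end{itemize}
Then
\begin{equation}\label{two}
C^{-1}|x|^{-m}\le u(x)\le C|x|^{-m}\qquad\text{near }0,
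\end{equation}
and there is a Fowler solution $u_0$ with the following property. If $\beta\ge1$ and $K$ equals a polynomial plus $O(|x|^\beta)$, which is always true for $\beta=1$, then as $x\to0$
\begin{equation}\label{exp}
u(x)=u_0(x)\bigg(1+\sum_{\mu\in\I,\ \mu<\beta}\ \sum_{j=0}^{d(\mu)}c_{\mu j}(x)|x|^\mu(-\ln|x|)^j+O\Big(|x|^\beta(-\ln|x|)^{d(\beta)}\Big)\bigg).
\end{equation}
Each $c_{\mu j}$ is a finite sum of spherical harmonics with coefficients smooth and periodic in $\ln|x|$.
\end{theorem}

Conditions (a)--(c) are used only to prove \eqref{two}. Thus \eqref{exp} holds for every solution satisfying \eqref{two}, including the case $|\nabla K|\asymp|x|^{m-1}$ considered in \cite{DY}. Taking $\beta=1$ and $\beta=m$ recovers the two conclusions of \cite[Theorem 1.1]{DY}, with no logarithm in the second remainder when $m\notin\I$. For smooth $K$, the order $\beta$ is arbitrary.

In dimension six, (c) holds if $\Delta K(0)\ge0$. It also holds for \emph{every} $K\in C^2$ if the metric is complete at $0$. Indeed, $u$ is superharmonic, so if $\liminf_{x\to0}u<\infty$, its spherical means are bounded and almost every ray has finite length.

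One would like to have Theorem \ref{main} for all smooth $K$. This is true for $n\le5$ by (b). The next two theorems show that it is false for every $n\ge6$.

\begin{theorem}\label{tower}
Let $n\ge7$, and let $K\in C^3(B_1)$ be positive with $\nabla K(0)=0$ and $\Delta K(0)<0$. Then \eqref{eq} has a solution $u$ in some $B_r\setminus\{0\}$ such that $u\to\infty$ at $0$, the metric $u^{4/(n-2)}\delta_{ij}$ is complete at $0$, and
$$0=\liminf_{x\to0}|x|^mu(x)<\limsup_{x\to0}|x|^mu(x)<\infty.$$
\end{theorem}

No symmetry or nondegeneracy of $\nabla^2K(0)$ is assumed. Theorems \ref{main} and \ref{tower} immediately give a necessary and sufficient condition.

\begin{corollary}\label{cor}
Let $n\ge7$, and let $K\in C^3(B_1)$ be positive with $|\nabla K(0)|+|\Delta K(0)|\ne0$. All singular solutions in punctured neighborhoods of $0$ are asymptotic to Fowler solutions if and only if $\nabla K(0)\ne0$ or $\Delta K(0)>0$.
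\end{corollary}

\begin{theorem}\label{large}
Let $n\ge6$ and let $\Psi:(0,1)\to(0,\infty)$ be continuous. There are a positive $K\in C^\infty(B_1)$ and a singular solution $u$ of \eqref{eq} with $\limsup_{x\to0}u(x)/\Psi(|x|)=\infty$. Moreover:
\begin{itemize}
\item[\rm(i)] if $n=6$, then $\Delta K(0)+10K(0)^2\liminf_{x\to0}u(x)=0$;
\item[\rm(ii)] if $n\ge7$, then $K-K(0)$ vanishes to infinite order at $0$ and $u\ge c|x|^{-m}$.
\end{itemize}
\end{theorem}

Hence the threshold in (c) is sharp, and for $n\ge7$ no order of vanishing of $K-K(0)$ can replace Hypothesis H. We do not characterize the admissible $K$ in the degenerate case $\nabla K(0)=0=\Delta K(0)$, $n\ge7$. By (ii), no criterion in terms of the Taylor series at $0$ exists there.

The proof of \eqref{two} turns a hypothetical bubble into a function on the whole sphere, with an error of known sign, and then applies the identity of Obata \cite{O}. Gidas and Spruck \cite{GS} used such an identity, with a subharmonic coefficient, for subcritical equations. An exterior problem is also used in \cite{H1}, there to extend a Jacobi field. Our analysis of necks follows \cite{CL99}, and the passage from \eqref{two} to \eqref{exp} follows \cite{KMPS,TZ,HLL,DY}. In the constructions, Lagrange multipliers are removed by Pohozaev identities as in \cite{PWY}. Bubbles are inserted in disjoint balls also in \cite{Le,T,H2}.

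Section \ref{s2} collects the preliminaries. Theorem \ref{main} is proved in Section \ref{s3}, and Theorems \ref{tower} and \ref{large} in Section \ref{s4}. The appendix gives a sharp lower bound for $\rho_i$.

\section{Preliminaries}\label{s2}

Multiplying $u$ by a constant, we assume $K(0)=\kappa:=n(n-2)$. This does not affect (a)--(c). A solution of \eqref{eq} lies in $L^p_{loc}(B_1)$ and satisfies the equation in distributions across $0$ (see \cite[Lemma 2.1]{CGS}). In particular it is superharmonic, and $\underline u:=\liminf_{x\to0}u\in(0,\infty]$. A bar denotes the mean over a sphere, and $\Gamma$ is the fundamental solution of $-\Delta$.

\subsection{Fowler solutions}

The function $v(t,\theta)=e^{-mt}u(e^{-t}\theta)$ solves $-v_{tt}-\Delta_\theta v+m^2v=Kv^p$. Let $H(t)$ be the mean over $\Sp^{n-1}$ of
$$\tfrac12v_t^2-\tfrac12|\nabla_\theta v|^2-\tfrac{m^2}2v^2+\tfrac{K}{p+1}v^{p+1}.$$
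Then $H'=\overline{K_tv^{p+1}}/(p+1)$. So if $v$ is bounded,
\begin{equation}\label{Hlim}
H(t)=H_\infty+O(e^{-t}).
\end{equation}
Put $V=1+|y|^2$, $U=V^{-m}$ and $U_\lambda(x)=\lambda^{-m}U(x/\lambda)$. By \cite{CGS}, a positive solution of $-\Delta u=\kappa u^p$ in $\R^n\setminus\{0\}$ is either a \emph{bubble} $U_\lambda(x-x_0)$ or a Fowler solution. In the latter case $H$ is a negative constant.

Let $X_i$, $i\ge0$, be the eigenfunctions of $-\Delta_\theta$, with eigenvalues $\Lambda_0=0$, $\Lambda_1=\dots=\Lambda_n=n-1$, $\Lambda_{n+1}=2n,\dots$. Set
$$L=-\partial_t^2-\Delta_\theta+m^2-p\kappa\xi^{p-1},\qquad L(hX_i)=(L_ih)X_i.$$
Below, ``periodic'' means smooth with the period of $\xi$, and means constant if $\xi$ is constant. The next lemma is from \cite{HLL}; see also \cite[Lemmas 2.1--2.3, A.7, A.8]{DY}.

\begin{lemma}\label{lin}
There are $1=\rho_1=\dots=\rho_n\le\rho_{n+1}\le\cdots\to\infty$ and nonzero $\eta_i\in\ker L_i$ with $e^{\rho_it}\eta_i$ periodic. The functions $e^{\mp t}(m\xi\mp\xi')$ span $\ker L_1$. Let $\gamma>0$ and let $j\ge0$ be an integer.
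\begin{itemize}
\item[\rm(i)] If $c$ is periodic and $i\ge0$, then $L_i\psi=t^je^{-\gamma t}c(t)$ has a solution $e^{-\gamma t}\sum_{l\le j+1}t^lc_l(t)$ with all $c_l$ periodic.
\item[\rm(ii)] If $L\varphi=O(t^je^{-\gamma t})$ and $\varphi\to0$ uniformly as $t\to\infty$, then
$\varphi=\sum_{\rho_i<\gamma}a_i\eta_iX_i+O(t^{j'}e^{-\gamma t})$
for some constants $a_i$. Here $j'=j+1$ if $\gamma\in\{\rho_i\}$, and $j'=j$ otherwise.
\end{itemize}
\end{lemma}

\subsection{Functions close to a bubble}

Identify $\R^n\cup\{\infty\}$ with the unit sphere $(\Sp^n,g)$ by stereographic projection, and fix $q>n$. We have
$$-\Delta(Uw)=U^p(-4\Delta_gw+\kappa w),\qquad (p-1)\kappa=4n.$$
The kernel $\mathcal H$ of $\Delta_g+n$ is spanned by $(1-|y|^2)/V$ and the functions $y_k/V$. In particular,
$$Z=(|y|^2-1)V^{-n/2}\quad\text{satisfies}\quad\mathcal LZ=0,\qquad\text{where }\mathcal L=-\Delta-p\kappa U^{p-1}.$$
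The following are the identities of Obata \cite{O} and Kazdan and Warner \cite{KW}, in the form we need.

\begin{lemma}\label{obata}
Let $W=Uw$ with $0<w\in W^{2,q}(\Sp^n)$. Put $Q=-W^{-p}\Delta W$ and $\omega=W^{-1/m}$. Then
\begin{equation}\label{test}
W^{-p}\Delta(\omega^{1-n})=2n(n-1)\,\omega^{-n/2}\Big(\frac{|\nabla\omega|^2}{4}-\frac Q\kappa\Big),
\end{equation}
and
$$\int_{\R^n}Q\,\Delta(\omega^{1-n})\le0,\qquad\int_{\R^n}Q\,\nabla(\omega^{-n})=0.$$
\end{lemma}

\begin{proof}
We have $Q/m=\omega\Delta\omega-\frac n2|\nabla\omega|^2$, which gives \eqref{test}. By \eqref{test}, both integrals are continuous in $w\in W^{2,q}(\Sp^n)$, so we may assume that $w$ is smooth. Taking the Laplacian of the formula for $Q$ gives
$$\frac1m\,\omega^{1-n}\Delta Q=\operatorname{div}(\omega^{2-n}\nabla\Delta\omega)-n\,\omega^{1-n}\Big|\nabla^2\omega-\frac{\Delta\omega}{n}I\Big|^2.$$
Integrate by parts. Since $|\nabla^j\omega|\le CV^{1-j/2}$, all boundary terms vanish, and the inequality follows. The last identity is $\int\Delta W\,\nabla W=0$.
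\end{proof}

For $F\in L^q(\Sp^n)$, let $TF\in\mathcal H^\perp$ solve $-4(\Delta_g+n)TF=F$ modulo $\mathcal H$. The operator $T:L^q\to C^1$ is compact. For $w\in C^1(\Sp^n)$ and $|f|\le CU_\lambda^p$, write
$$[w]_\lambda(x)=U_\lambda(x)w(x/\lambda),\qquad F(y)=(f/U_\lambda^p)(\lambda y),\qquad\mathcal T_\lambda(f,w)=T\big(F-\kappa-p\kappa(w-1)\big).$$
Let $D_0=x\cdot\nabla+m$, and $D_k=\partial_k$ for $1\le k\le n$.

\begin{lemma}\label{red}
Suppose that $\|w-1\|_{C^1}$ is small, that $w-1-\mathcal T_\lambda(f,w)\in\mathcal H$, and that $\int f\,D_k[w]_\lambda=0$ for $0\le k\le n$. Then $-\Delta[w]_\lambda=f$.
\end{lemma}

\begin{proof}
By scaling, take $\lambda=1$. The second assumption gives $w\in W^{2,q}$ and $-4\Delta_gw+\kappa w=F+Y$ for some $Y\in\mathcal H$. Thus $W=Uw$ satisfies $-\Delta W=f+U^pY$. Since $\int\Delta W\,D_kW=0$, we obtain $\int U^pY\,D_kW=0$ for all $k$. The functions $D_kU/U$ form a basis of $\mathcal H$, and $|D_k(W-U)|\le C\|w-1\|_{C^1}U$. Hence $Y=0$.
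\end{proof}

\section{Asymptotic behavior}\label{s3}

In this section $u$ is a singular solution. Fix a small $\delta_0>0$ and change $K$ outside $B_{2\delta_0}$ so that $K\in C^1(\R^n)$, $\kappa/2\le K\le2\kappa$, and $K$ is constant near infinity. For $x_i\to0$ and $\lambda_i\to0$, put
$$u_i(y)=\lambda_i^mu(x_i+\lambda_iy),\qquad k_i(y)=K(x_i+\lambda_iy).$$
In $B_{\delta_0/\lambda_i}$ we have $u_i\ge c\lambda_i^m$, and $-\Delta u_i=k_iu_i^p$ in distributions.

\subsection{An obstruction to bubbling}

We first replace $u_i$ outside a fixed ball by a function which decays like $U$. Nothing is assumed about $u_i$ at large distances, where it may have other bubbles or its singular point.

\begin{lemma}\label{outer}
Let $R\ge R_0(n)$, and suppose $u_i\to U$ in $C^2_{loc}(\{|y|>R/2\})$. For large $i$, there are numbers $\eps_i>0$ with $\eps_i\to0$, and positive functions $W_i$ equal to $u_i$ in $B_{2R}$, such that:
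\begin{itemize}
\item[\rm(i)] $W_i/U\to1$ in $W^{2,q}(D)$, where $D=\{|y|>R\}\cup\{\infty\}\subset\Sp^n$;
\item[\rm(ii)] $f_i=-\Delta W_i-k_iW_i^p$ is supported in $\{2R\le|y|\le3R\}$, $|f_i|\le C\eps_i$, and
$$\int f_iZ=(c_R+o(1))\eps_i,\qquad c_R=(n-2)|\Sp^{n-1}|R^{n-2}Z(R);$$
\item[\rm(iii)] $\eps_i\ge\bar u_i(r)-2r^{2-n}$ for $R\le r<\delta_0/\lambda_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The cap $D$ is smaller than a hemisphere, so the Dirichlet problem for $\Delta_g+n$ on $D$ is invertible. Also $k_i\to\kappa$ in $L^q(D)$. The implicit function theorem therefore gives solutions of
$$-\Delta\tilde u_i=k_i\tilde u_i^p\ \text{ in }\{|y|>R\},\qquad\tilde u_i=u_i\ \text{ on }\partial B_R,$$
with $\tilde u_i/U\to1$ in $W^{2,q}(D)$. Let $h_i=u_i-\tilde u_i$ in $\Omega_i=\{R<|y|<\delta_0/\lambda_i\}$.

We claim that $h_i\ge0$. It vanishes on $\partial B_R$. It is positive on the outer boundary, because $\tilde u_i=O(\lambda_i^{2m})$ there. Its negative part is bounded and, by Kato's inequality, satisfies $-\Delta h_i^-\le C(n)|y|^{-4}h_i^-$ in $\Omega_i$. Comparison with the Newtonian potential gives $\sup h_i^-\le C(n)R^{-2}\sup h_i^-$. This proves the claim if $R_0$ is large.

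It follows that $h_i$ is superharmonic. Define $\eps_i=R\,\bar h_i'(R)/(n-2)$, which tends to $0$. Since $r^{n-1}\bar h_i'(r)$ is nonincreasing,
$$\bar h_i(r)\le\eps_i\big(1-(R/r)^{n-2}\big).$$
This gives $\eps_i>0$ and (iii). It also bounds the $L^1$ norm of $h_i$ on $B_{5R}\setminus B_R$ by $C\eps_i$. On this annulus $h_i$ solves a linear equation with bounded coefficients, and it vanishes on $\partial B_R$. Hence, on $B_{4R}\setminus B_R$,
$$|h_i|+|\nabla h_i|\le C\eps_i,\qquad\mathcal Lh_i=o(\eps_i).$$

Take a cutoff $\chi$ equal to $0$ on $B_{2R}$ and to $1$ outside $B_{3R}$. Let $W_i=u_i-\chi h_i$ in $B_{3R}$, and $W_i=\tilde u_i$ outside. Then (i) holds and $f_i$ has the stated support. On $B_{3R}\setminus B_R$,
$$f_i=k_i(u_i^p-W_i^p)+\Delta(\chi h_i)=\mathcal L\big((1-\chi)h_i\big)+o(\eps_i).$$
So $|f_i|\le C\eps_i$. Since $\mathcal LZ=0$, Green's formula gives $\int f_iZ=\int_{\partial B_R}Z\,\partial_rh_i+o(\eps_i)$, which is (ii).
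\end{proof}

\begin{lemma}\label{obstr}
Under any of {\rm(a)--(c)}, neither of the following can occur.
\begin{itemize}
\item[\rm(1)] $u_i\to U$ in $C^2_{loc}(\R^n)$.
\item[\rm(2)] $x_i=-\lambda_iz$ for a fixed $z$, and $u_i\to U$ in $C^2_{loc}(\R^n\setminus\{z\})$. Moreover, there are $R_i\to\infty$ and $s_i>0$ with $\lambda_iR_i\to0$ and $s_i^2R_i\to0$, such that $u_i\ge cR_i^{-m}$ on $\partial B_{R_i}$ and
$$u_i\le C\min\big\{1+s_i^{n-2}|y-z|^{2-n},\ |y-z|^{-m}\big\}\qquad\text{in }B_1(z).$$
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (1) or (2) occurs. Fix a large $R$, with $R>2|z|+4$ in case (2), and apply Lemma \ref{outer}. In (iii) take $r=\delta/\lambda_i$, then let $i\to\infty$ and $\delta\to0$. We get
\begin{equation}\label{eps}
\liminf\eps_i\lambda_i^{-m}\ge\underline u>0.
\end{equation}

{\bf Step 1.} In case (2) we remove the singularity at $z$. Taking $r=R_i$ in (iii) gives $\eps_i\ge cR_i^{-m}$, so $s_i^{n-2}=o(\eps_i)$. Use the second upper bound for $u_i$ in $B_{s_i^2}(z)$, and the first one outside this ball. This gives
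$$\int_{B_{s_i}(z)}u_i^p\le Cs_i^{n-2}.$$
Let $g_i=\Gamma*(k_iu_i^p\mathbf 1_{B_{s_i}(z)})$. Replace $W_i$ by $W_i-\zeta g_i$, where $\zeta\in C_c^\infty(B_2(z))$ equals $1$ on $B_1(z)$.

In $B_1(z)$, the new function satisfies $-\Delta W_i=k_iu_i^p(1-\mathbf 1_{B_{s_i}(z)})$. The right side is bounded and tends to $\kappa U^p$ almost everywhere. Outside $B_{1/2}(z)$ we have $g_i=O(s_i^{n-2})$ in $C^2$. Hence $W_i\to U$ in $W^{2,q}(B_{2R})$.

The new error $\tilde f_i=-\Delta W_i-k_iW_i^p-f_i$ is supported in $B_2(z)$ and is uniformly bounded. In $B_2(z)\setminus B_{s_i}(z)$ it is $O(g_i+s_i^{n-2})$. Therefore $\|\tilde f_i\|_{L^1}\le Cs_i^{n-2}=o(\eps_i)$. In case (1), set $\tilde f_i=0$.

{\bf Step 2.} In both cases $W_i/U\to1$ in $W^{2,q}(\Sp^n)$. Apply Lemma \ref{obata} with $Q_i=k_i+(f_i+\tilde f_i)W_i^{-p}$, and write $\phi_i=\omega_i^{1-n}$. Then
$$\phi_i=(1+o(1))V^{1-n},\qquad|\nabla\phi_i|\le CV^{1/2-n}.$$
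By \eqref{test}, $W_i^{-p}\Delta\phi_i$ is bounded on $B_{3R}$, and it tends to $2n(n-1)Z$ uniformly on $B_{3R}\setminus B_{2R}$. After integration by parts, Lemma \ref{obata} yields
\begin{equation}\label{key}
\int\nabla k_i\cdot\nabla\phi_i\ge\big(2n(n-1)c_R+o(1)\big)\eps_i,\qquad\Big|\int\omega_i^{-n}\nabla k_i\Big|\le C\eps_i.
\end{equation}

{\bf Step 3.} Suppose that $\Delta K\ge-A$ in distributions near $0$, where $A\ge0$. Split $\phi_i$ by a cutoff at radius $\delta/\lambda_i$, with $\delta$ small. Since $|\nabla k_i|\le C\lambda_i$, the outer part contributes $O(\lambda_i^n)$ to the first integral in \eqref{key}. Thus
$$\int\nabla k_i\cdot\nabla\phi_i\le A\lambda_i^2\Big(\int V^{1-n}+o(1)\Big)+C\lambda_i^n.$$
Under (a) we take $A=0$, and this contradicts \eqref{eps} and \eqref{key}.

Under (c) we have $\kappa=24$, so we can take $A<5760\,\underline u$. When $n=6$, $\int V^{-5}=|\Sp^5|/24$ and $2n(n-1)c_R=240|\Sp^5|R^4Z(R)$. Hence \eqref{eps} and \eqref{key} give $A\ge5760\,R^4Z(R)\,\underline u$. This is false for large $R$, since $R^4Z(R)\to1$.

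{\bf Step 4.} Assume (b). For each $\eta>0$ there is $\delta>0$ such that, for large $i$,
$$|\nabla k_i(y)-\nabla k_i(0)|\le\eta\big(|\nabla k_i(0)|+\lambda_i^m|y|^{m-1}\big)\qquad\text{when }|y|\le\delta/\lambda_i.$$
Elsewhere the left side is $O(\lambda_i)$. Consequently
$$J_i:=\int|\nabla k_i-\nabla k_i(0)|V^{1/2-n}=o\big(|\nabla k_i(0)|+\lambda_i^m\big).$$
Since $\int\nabla\phi_i=0$, the first inequality in \eqref{key} gives $\eps_i\le CJ_i$. The second gives $|\nabla k_i(0)|\le C(\eps_i+J_i)$. With \eqref{eps}, we obtain $|\nabla k_i(0)|+\lambda_i^m\le CJ_i$, a contradiction.
\end{proof}

\subsection{Two-sided bounds}

\begin{proof}[Proof of \eqref{two}]
{\bf Step 1.} Suppose $|\hat x_i|^mu(\hat x_i)\to\infty$ with $\hat x_i\to0$. Rescale $u$ at a maximum point of $(|\hat x_i|/2-|x-\hat x_i|)^mu(x)$ in $B_{|\hat x_i|/2}(\hat x_i)$, so that its value there becomes $1$. A subsequence converges in $C^2_{loc}(\R^n)$ to an entire solution, hence to a bubble. After adjusting centers and scales, we are in case (1) of Lemma \ref{obstr}. This proves the upper bound.

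{\bf Step 2.} Now $v$ is bounded. By the Harnack inequality and gradient estimates, $v\asymp\bar v$ and $|\nabla v|\le C\bar v$ for large $t$. Thus
$$\bar v''=(m^2-G)\bar v,\qquad0\le G\le C\bar v^{p-1}.$$
Fix a small $\sigma>0$, so that in particular $\bar v''\ge m^2\bar v/4$ wherever $\bar v\le\sigma$. Suppose $\bar v\le\sigma$ on $[a,b]$, and let $E(t)=e^{-m(t-a)}+e^{-m(b-t)}$. Comparison gives $\bar v\le\sigma(e^{-m(t-a)/2}+e^{-m(b-t)/2})$, so $\int_a^bG\le C\sigma^{p-1}$. Green's representation gives
$$\bar v(t)\le\sigma E(t)+\frac1{2m}\int_a^be^{-m|t-s|}G(s)\bar v(s)\,ds.$$
Since $e^{-m|t-s|}E(s)\le E(t)$ and $\sigma$ is small, we conclude that
\begin{equation}\label{neck}
\bar v\le2\sigma E\quad\text{on }[a,b].
\end{equation}
If $\bar v(a)=\bar v(b)=\sigma$, then also $\bar v\ge\sigma E/2$, because $\bar v''\le m^2\bar v$. If $\bar v\le\sigma$ held on a half-line, letting $b\to\infty$ in \eqref{neck} would show that $u$ is bounded. So this does not happen.

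{\bf Step 3.} Suppose $\liminf_{t\to\infty}\bar v=0$. Since $|H|\le C\bar v^2$, we have $H_\infty=0$ in \eqref{Hlim}. Hence every limit of translates $v(t_i+\cdot)$, with $t_i\to\infty$ and $\bar v(t_i)=\sigma$, is a bubble.

On the cylinder a bubble has the form $(\alpha\cosh(t-t_0)-e\cdot\theta)^{-m}$ with $|e|<\alpha$. Its spherical mean tends to $0$ at both ends and has only one critical point, a maximum. By the choice of $\sigma$, this maximum exceeds $\sigma$. It follows that, for large $t$, the set $\{\bar v\le\sigma\}$ consists of consecutive intervals $[a_j,b_j]$ with
$$a_{j+1}-b_j\le C,\qquad\ell_j:=b_j-a_j\to\infty.$$

Let $t_j$ be the midpoint of $[a_j,b_j]$. By Step 2, $e^{m\ell_j/2}v(t_j+t,\theta)\asymp\cosh mt$ for $|t|\le\ell_j/2$. Any limit of these functions corresponds to a positive harmonic function in $\R^n\setminus\{0\}$. It therefore equals $c_1e^{mt}+c_2e^{-mt}$ with $c_1,c_2\ge c>0$. Along the corresponding subsequence, $e^{m\ell_j}H(t_j)\to-2m^2c_1c_2$. By \eqref{Hlim}, $m\ell_j\ge a_j-C$. Since $a_j/j\to\infty$, we get $\ell_j/j\to\infty$. So $\ell_{j+1}-\ell_j\to\infty$ along a subsequence $j=j(i)$.

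Passing to a further subsequence, the translates $v(a_{j+1}+\cdot)$ converge to a bubble. Thus there are $\lambda_i\asymp e^{-a_{j+1}}$ and $x_i=-\lambda_iz$ such that $u_i\to U$ away from $z$. Put
$$s_i=e^{-\ell_{j+1}/2},\qquad R_i=e^{-a_j}/\lambda_i\asymp e^{\ell_j}.$$
Then $s_i^2R_i\to0$ and $\lambda_iR_i\to0$. The upper bounds in Lemma \ref{obstr}(2) follow from \eqref{neck} on $[a_{j+1},b_{j+1}]$ and from $v\le C$. The lower bound follows from $\bar v(a_j)=\sigma$ and the Harnack inequality. This contradicts Lemma \ref{obstr}, and \eqref{two} is proved.
\end{proof}

\subsection{Asymptotic expansion}

\begin{proof}[Proof of \eqref{exp}]
We use only \eqref{two}. Step 1 is known (see \cite{KMPS,CL99,TZ}), and we include it for completeness.

{\bf Step 1.} We show that $v-\xi=O(e^{-\gamma t})$ for some solution $\xi$ of \eqref{ode} and some $\gamma>0$. All limits of translates of $v$ are Fowler solutions with energy $H_\infty<0$. Hence $v-\bar v\to0$. With $a=n/(n-2)$, each such limit satisfies
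$$L_1\xi^a=-2a(a-1)H_\infty\xi^{a-2}>0.$$
By compactness, the operator $\widetilde L=-\partial_t^2+n-1+m^2-p\kappa\bar v^{p-1}$ satisfies $\widetilde L\bar v^a\ge c>0$ for large $t$.

Let $Y(t)=\|v-\bar v\|_{L^2(\Sp^{n-1})}$. Multiplying the equation by $v-\bar v$ and using the Poincar\'e inequality, we get $\widetilde LY\le o(1)Y+Ce^{-t}$ wherever $Y>0$. For small $\gamma>0$, the function $Ce^{-\gamma t}\bar v^a$ is a supersolution of this inequality. Apply the maximum principle to $(Y-Ce^{-\gamma t}\bar v^a)/\bar v^a$. This gives $Y=O(e^{-\gamma t})$, and elliptic estimates then give $v-\bar v=O(e^{-\gamma t})$.

So $\bar v$ solves \eqref{ode} up to an error $O(e^{-\gamma t})$, and its energy is $H_\infty+O(e^{-\gamma t})$. If $H_\infty$ is the minimum of the energy, which is nondegenerate, then $\bar v$ converges exponentially to the constant solution. Otherwise, use action-angle coordinates near the closed orbit of energy $H_\infty$. The derivative of the angle is a constant plus $O(e^{-\gamma t})$, and integration gives the claim.

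{\bf Step 2.} The function $\varphi=v-\xi$ solves
$$L\varphi=N:=\kappa\big[(\xi+\varphi)^p-\xi^p-p\xi^{p-1}\varphi\big]+(K-\kappa)(\xi+\varphi)^p.$$
Since $N=O(\varphi^2+|K-\kappa|)$, repeated use of Lemma \ref{lin}(ii) gives first $\varphi=O(e^{-3t/4})$ and then $\varphi=O(t^{d(1)}e^{-t})$.

Let $\mathcal P_\mu^j$ be the span of the functions $t^le^{-\mu t}c(t)X_i(\theta)$ with $l\le j$ and $c$ periodic, and let $\mathcal P_\mu^{-1}=\{0\}$. We prove by induction over $\nu\in\I\cup\{\beta\}$, $\nu\le\beta$, that
\begin{equation}\label{ind}
\varphi=\sum_{\mu\in\I,\ \mu<\nu}\varphi_\mu+O(t^{d(\nu)}e^{-\nu t}),\qquad\varphi_\mu\in\mathcal P_\mu^{d(\mu)}.
\end{equation}
The case $\nu=1$ has just been proved. Assume \eqref{ind} for some $\nu<\beta$, and let $\nu'\le\nu+1$ be the next element of $\I\cup\{\beta\}$. We insert \eqref{ind} into the Taylor expansion of $N$, using three facts.
\begin{itemize}
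\item For $\mu,\mu'\in\I$ we have $d(\mu)+d(\mu')\le d(\mu+\mu')-1$.
\item The term of degree $l<\beta$ in the expansion of $K-\kappa$ belongs to $\mathcal P_l^{d(l)-1}$.
\item The remainder in \eqref{ind} enters $N$ multiplied by a factor $O(t^{d(1)}e^{-t})$.
\end{itemize}
It follows that
$$N=\sum_{\mu\in\I,\ \mu\le\nu}N_\mu+O(t^je^{-\nu't}),\qquad N_\mu\in\mathcal P_\mu^{d(\mu)-1}.$$
Here $j=0$ if $\nu'\notin\I$, and $j=d(\nu')-1$ if $\nu'\in\I$. In the latter case $j\ge0$, because $\nu'\ge2$ by Lemma \ref{gap}.

By Lemma \ref{lin}(i), there are $\psi_\mu\in\mathcal P_\mu^{d(\mu)}$ with $L\psi_\mu=N_\mu$. Applying Lemma \ref{lin}(ii) to $\varphi-\sum\psi_\mu$ gives \eqref{ind} for $\nu'$. Finally, \eqref{ind} with $\nu=\beta$, divided by $\xi$, is \eqref{exp}. This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
If $\beta>1$ and $\nabla K(0)\ne0$, the term $|x|\ln|x|$ is always present in \eqref{exp}. This was suggested in \cite[Remark 1.2]{DY}, with an example for $n=4$. Indeed, $L\varphi_1=e^{-t}\xi^p\,\nabla K(0)\cdot\theta$. If the term were absent, there would be a periodic $c$ with $L_1(e^{-t}c)=e^{-t}\xi^p$. Multiplying by $e^t(m\xi+\xi')\in\ker L_1$ and integrating over a period would give $m\int\xi^{p+1}=0$.
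\end{remark}

\section{Existence}\label{s4}

We use the constants
$$M=\kappa\int U^p=(n-2)|\Sp^{n-1}|,\qquad I_0=\int U^{p+1},\qquad I_2=\int y_1^2U^{p+1}.$$
We also use the identities
\begin{equation}\label{div}
(p+1)u^pD_0u=\operatorname{div}(xu^{p+1}),\qquad(p+1)u^p\nabla u=\nabla u^{p+1}.
\end{equation}

\subsection{Towers of bubbles}

\begin{proof}[Proof of Theorem \ref{tower}]
Here $m>2$. Let $A=\nabla^2K(0)$ and $c_*=-I_2\Delta K(0)/(nM)>0$. For small $\lambda_0>0$ and $j\ge1$, define
$$\lambda_j^{m-2}=c_*\lambda_{j-1}^m,\qquad r_j=\sqrt{\lambda_j\lambda_{j-1}},\qquad\mathcal A_j=\{r_{j+1}<|x|<r_j\}.$$
Then
\begin{equation}\label{scales}
\eps_j:=(\lambda_j/\lambda_{j-1})^m=c_*\lambda_j^2,\qquad\eps_{j+1}=\eps_j^{m/(m-2)}=o(\eps_j^{1+1/m}).
\end{equation}
In this proof, $o(1)$ tends to $0$ as $\lambda_0\to0$, uniformly in $j$ and in the unknowns.

{\bf Step 1. The unknowns.} Write $z=z'+z''$ with $z'\in\ker A$ and $z''\perp\ker A$. For small $\delta>0$, let $\mathcal C$ be the set of sequences $(s_j,z_j)_{j\ge0}$ in $\R\times\R^n$ and $(\phi_j)_{j\ge1}$ in $C^1(\Sp^n)$ with
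$$|s_j|,\ |z_j'|,\ |z_j''|\le\delta,\qquad z_0''=0,\qquad\|\phi_j\|_{C^1}\le\delta^{3/2}.$$
Give $\mathcal C$ the product topology. Put
$$Y_j=\frac{s_j(1-|y|^2)+z_j\cdot y}{V}\in\mathcal H,\qquad w_j=1+Y_j+\phi_j,\qquad\Phi_j=[w_j]_{\lambda_j}\quad(j\ge1),$$
$$\Phi_0=\lambda_0^{-m}(1+s_0+z_0\cdot x/\lambda_0),\qquad u=\sum_{j\ge0}\Phi_j,\qquad f_j=Ku^p\mathbf 1_{\mathcal A_j}.$$
The series converges in $C^1_{loc}(\overline{B_{r_1}}\setminus\{0\})$, uniformly over $\mathcal C$. We write $\E$ for any quantity bounded by $C\delta^{3/2}+o(1)$, with $C$ independent of $j$, $\delta$ and $\lambda_0$.

On $\mathcal A_j$ we have $|x|=o(\lambda_{j-1})$. Therefore
\begin{equation}\label{out}
\sum_{i<j}\Phi_i=\lambda_{j-1}^{-m}(1+s_{j-1}+\E),\qquad\sum_{i<j}\nabla\Phi_i=\lambda_{j-1}^{-m-1}(z_{j-1}+\E),
\end{equation}
and
\begin{equation}\label{in}
\sum_{i>j}\big(\Phi_i+|x||\nabla\Phi_i|\big)\le C\lambda_{j+1}^m|x|^{2-n}.
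\end{equation}
Hence $u\asymp U_{\lambda_j}$ on $\mathcal A_j$. Also $(u/U_{\lambda_j})(\lambda_jy)=w_j(y)+o(1)$ on compact subsets of $\R^n\setminus\{0\}$. So $F_j=(f_j/U_{\lambda_j}^p)(\lambda_j\,\cdot)$ is bounded, and $F_j-\kappa w_j^p=o(1)$ in $L^q(\Sp^n)$. It follows that
\begin{equation}\label{Tj}
\|\mathcal T_{\lambda_j}(f_j,w_j)\|_{C^1}\le C\delta^2+o(1).
\end{equation}

{\bf Step 2. The balancing conditions.} We compute
$$P_j=\int f_jD_0\Phi_j,\qquad S_j=\int f_j\nabla\Phi_j.$$
Note that $p\kappa\int U^pY_j=-Ms_j$ and
$$(p+1)U^{p+1}Y_j=\frac{s_j}m\operatorname{div}(yU^{p+1})-\frac1{2m}z_j\cdot\nabla U^{p+1}.$$
Since $\nabla K=Ax+O(|x|^2)$, Step 1 and dominated convergence give
\begin{align*}
\int f_j&=M\lambda_j^m(1-s_j+\E),\\
\int_{\mathcal A_j}(x\cdot\nabla K)u^{p+1}&=I_2\Delta K(0)\lambda_j^2\Big(1-\frac{2s_j}m+\E\Big),\\
\int_{\mathcal A_j}u^{p+1}\nabla K&=\frac{I_0}{2m}\lambda_jA(z_j+\E)+O(\lambda_j^2).
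\end{align*}
In $P_j$ and $S_j$, substitute $\Phi_j=u-\sum_{i<j}\Phi_i-\sum_{i>j}\Phi_i$. Integrate the term with $u$ by parts using \eqref{div}, and evaluate the terms with $i<j$ using \eqref{out}. The remaining errors are as follows.
\begin{itemize}
\item On $|x|=r_j$ we have $u^{p+1}\le C\lambda_{j-1}^{-n}$. So this sphere contributes $o(\eps_j)$ to $P_j$ and $o(\eps_j/\lambda_{j-1})$ to $S_j$.
\item The sphere $|x|=r_{j+1}$ and, by \eqref{in}, the terms with $i>j$ contribute $O(\eps_{j+1})$ to $P_j$ and $O(\eps_{j+1}/\lambda_j)$ to $S_j$.
\end{itemize}
By \eqref{scales}, $\eps_{j+1}=o(\eps_j)$, and both $\eps_{j+1}/\lambda_j$ and $\lambda_j^2$ are $o(\eps_j/\lambda_{j-1})$. Recalling the value of $c_*$, we obtain
\begin{align*}
P_j&=mM\eps_j\Big(\frac{m-2}m\,s_j-s_{j-1}+\E\Big),\\
S_j&=-\frac{I_0}{2n}\lambda_jA(z_j+\E)-\frac{M\eps_j}{\lambda_{j-1}}(z_{j-1}+\E).
\end{align*}

{\bf Step 3. The fixed point.} Define a map on $\mathcal C$ which keeps $z_0''=0$ and, for each $j\ge1$, sends
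\begin{align*}
\phi_j&\mapsto\mathcal T_{\lambda_j}(f_j,w_j),\\
s_{j-1}&\mapsto s_{j-1}+\frac{P_j}{mM\eps_j}=\frac{m-2}m\,s_j+\E,\\
z_{j-1}'&\mapsto z_{j-1}'+\frac{\lambda_{j-1}}{M\eps_j}S_j'=\E,\\
z_j''&\mapsto z_j''+\frac{2n}{I_0\lambda_j}A^{-1}S_j''=\E.
\end{align*}
In the last line $A$ is inverted on its range, and we used $\eps_j/\lambda_{j-1}=o(\lambda_j)$.

Choose first $\delta$ and then $\lambda_0$ small. By \eqref{Tj}, the map sends $\mathcal C$ into itself. It is continuous, and its image lies in a product of compact sets. The Schauder--Tychonoff theorem gives a fixed point, at which $P_j=0$ and $S_j=0$ for all $j$. By Lemma \ref{red}, $-\Delta\Phi_j=f_j$ for every $j\ge1$. Since $\Phi_0$ is harmonic, $u$ solves \eqref{eq} in $B_{r_1}\setminus\{0\}$, and it is $C^2$ there by elliptic regularity.

Finally, $u\asymp U_{\lambda_j}$ on $\mathcal A_j$. Thus $u\to\infty$ at $0$ and $|x|^mu\le C$. Moreover, $|x|^mu\asymp\eps_j^{1/2}$ on $|x|=r_j$, while $|x|^mu\asymp1$ on $\lambda_j\le|x|\le2\lambda_j$. A curve crossing one of the latter annuli has length at least a fixed $c>0$, so the metric is complete at $0$.
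\end{proof}

\subsection{Large solutions with smooth curvature}

\begin{lemma}\label{plant}
Let $u_*$ and $K_*$ be smooth and positive near a closed ball $B$ centered at $x_0$, with $-\Delta u_*=K_*u_*^p$. Assume that either $n\ge7$ and $K_*$ is constant, or
$$n=6,\qquad\nabla K_*(x_0)=0,\qquad\Delta K_*(x_0)=-10K_*(x_0)^2u_*(x_0).$$
Then there are smooth positive pairs $(u_i,K_i)$ with $-\Delta u_i=K_iu_i^p$, equal to $(u_*,K_*)$ outside $B$, such that
$$K_i\to K_*\ \text{ in }C^\infty(B),\qquad u_i\ge u_*-o(1),\qquad u_i(x_0)\to\infty.$$
\end{lemma}

\begin{proof}
We may assume $x_0=0$ and $K_*(0)=\kappa$. Define $\tau_*$ by
$$I_2\big(\Delta K_*(0)+2n\tau_*\big)+nMu_*(0)=0.$$
If $n=6$, then $I_2=|\Sp^5|/240$ and $nM=24|\Sp^5|$, so the hypothesis says that $\tau_*=0$.

We will choose, in this order, a large $C_1$, a small $r_0$, a small $\delta$ with $C_1\delta\le1$, and a small $\lambda$. The unknowns are $(\tau,a,\phi,\psi)$, with
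$$|\tau-\tau_*|+|a|\le C_1\delta,\qquad\|\phi\|_{C^1(\Sp^n)}\le\delta,\qquad\|\psi\|_{C^1(\overline{B_{r_0}})}\le\delta.$$
With $r=\sqrt\lambda$, put
$$K=K_*+\lambda^{m-2}\tau|x|^2+\lambda^{m-1}a\cdot x,\qquad\Phi=[1+\phi]_\lambda,\qquad u=u_*+\psi+\Phi,\qquad f=Ku^p\mathbf 1_{B_r}.$$
Here $o(1)$ refers to $\lambda\to0$. We write $\E$ for quantities bounded by $C_0\delta+o(1)$, where $C_0$ depends only on $n$, $u_*$ and $K_*$.

In $B_r$ we have $u\asymp U_\lambda$. As in \eqref{Tj}, $\|\mathcal T_\lambda(f,1+\phi)\|_{C^1}\le C\delta^2+o(1)$. Outside $B_r$, the function $\Phi$ is bounded and tends to $0$ pointwise. So the function
$$\widehat\psi=\Gamma*\big(Ku^p\mathbf 1_{B_{r_0}\setminus B_r}-K_*u_*^p\mathbf 1_{B_{r_0}}\big)$$
satisfies $\|\widehat\psi\|_{C^1}\le Cr_0(1+C_1)\delta+o(1)$.

In both cases of the lemma,
$$\nabla K(\lambda y)=\lambda^{m-1}\big(\nabla^2K_*(0)y+2\tau y+a+O(\lambda|y|^2)\big).$$
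Substitute $\Phi=u-(u_*+\psi)$ and use \eqref{div}. The boundary terms are $O(r^n)=o(\lambda^m)$ and $O(r^{n-1})=o(\lambda^{m-1})$. Also
$$\int fD_0(u_*+\psi)=mM\lambda^m(u_*(0)+\E),\qquad\int f\nabla(u_*+\psi)=O(\lambda^m).$$
We therefore obtain
$$P:=\int fD_0\Phi=-\frac{2nI_2}{p+1}\lambda^m(\tau-\tau_*+\E),\qquad S:=\int f\nabla\Phi=-\frac{I_0}{p+1}\lambda^{m-1}(a+\E).$$
Consider the continuous compact map
$$(\tau,a,\phi,\psi)\mapsto\Big(\tau+\frac{(p+1)P}{2nI_2\lambda^m},\ a+\frac{(p+1)S}{I_0\lambda^{m-1}},\ \mathcal T_\lambda(f,1+\phi),\ \widehat\psi\Big).$$
Take $C_1=2C_0+1$. For small $r_0$, $\delta$ and $\lambda$, this map preserves the set of unknowns, so it has a fixed point by Schauder's theorem. At the fixed point, $-\Delta\Phi=f$ by Lemma \ref{red}. Hence $-\Delta u=Ku^p$ in $B_{r_0}$, and $u$ is smooth.

Now let $\delta\to0$ and $\lambda\to0$, keeping $r_0$ fixed. Then $K\to K_*$ in $C^\infty$, since either $m>2$ or $\tau\to\tau_*=0$. Also $u\ge u_*-\delta$ and $u(0)\to\infty$. Finally, $u\to u_*$ locally uniformly in $B_{r_0}\setminus\{0\}$, and hence locally in $C^\infty$ there. Take $\zeta\in C_c^\infty(B_{r_0})$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. The pairs $u_i=u_*+\zeta(u-u_*)$ and $K_i=-u_i^{-p}\Delta u_i$ have the required properties.
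\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
If $n\ge7$, let $K_*=\kappa$ and let $u_*$ be a Fowler solution. If $n=6$, let $K_*=24-2880\,b\,x_1^2$, and let $u_*=u_*(x_1)$ solve
$$-u_*''=K_*u_*^2,\qquad u_*(0)=b,\qquad u_*'(0)=0.$$
Here $b>0$ is so small that both functions are positive on $\overline{B_1}$.

In both cases, Lemma \ref{plant} applies in each of the disjoint balls $B^j$ with center $x^j=2^{-j}e_n$ and radius $2^{-j-2}$, $j\ge1$. Modify $(u_*,K_*)$ in each $B^j$ to a positive pair $(u,K)$ with
$$\|K-K_*\|_{C^j(B^j)}\le2^{-j},\qquad u\ge(1-2^{-j})u_*\ \text{ in }B^j,\qquad u(x^j)\ge j\big(1+\Psi(2^{-j})\big).$$
The modifications of $K_*$ are summable in every $C^k$ norm, and each of them vanishes near $0$. So $K$ is smooth and positive, and $K-K_*$ vanishes to infinite order at $0$. The function $u$ solves \eqref{eq} and has the required growth. Assertion (ii) follows from $u\ge u_*/2$. For $n=6$ we have $\liminf_{x\to0}u=b$, $K(0)=24$ and $\Delta K(0)=-5760\,b$, which gives (i).
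\end{proof}

\appendix
\section{Appendix: a lower bound for $\rho_i$}

The following bound is an equality for constant $\xi$. It improves \cite[Lemma A.1]{DY}, and is of the same type as an inequality of Deift and Simon \cite{DS} for Lyapunov exponents.

\begin{lemma}\label{gap}
For all $i\ge1$, $\rho_i^2\ge\Lambda_i-n+2$. In particular $\rho_{n+1}>2$, and $\I\cap(1,2)=\varnothing$ in every dimension.
\end{lemma}

\begin{proof}
It suffices to treat $i>n$. Since $H<0$, we have $|\xi'|<m\xi$ and $\kappa\xi^{p-1}<n(n-2)/4$. The first inequality shows that $\eta_1=e^{-t}(m\xi-\xi')$ is positive. The second shows that the potential of $L_i$ is positive, so the decaying solution $\eta_i$ has no zeros.

The functions $\sigma_k=-\eta_k'/\eta_k$, for $k=1$ and $k=i$, are periodic with means $1$ and $\rho_i$. Subtracting their Riccati equations, we find that $h=\sigma_i-\sigma_1$ satisfies
$$h(\sigma_i+\sigma_1)-h'=\Lambda_i-\Lambda_1>0.$$
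At any zero of $h$ we would have $h'<0$, so the periodic function $h$ has no zeros. Divide by $h$ and take the mean $\langle\cdot\rangle$ over a period:
$$\rho_i+1=(\Lambda_i-\Lambda_1)\langle1/h\rangle.$$
Thus $h>0$, and Jensen's inequality gives $\langle1/h\rangle\ge1/(\rho_i-1)$. Hence $\rho_i^2-1\ge\Lambda_i-(n-1)$.
\end{proof}

\end{document}
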